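\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The quadratic fractional NLS in 3D]{A short proof of global existence for the 3D quadratic fractional Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

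\begin{abstract}
We give a short proof of the theorem of Guo, Liu and Song on global existence, decay and scattering for small solutions of $(\partial_t+iD^\alpha)u=|u|^2$ in $\R^3$, $1<\alpha<2$. The solution is constructed by a contraction based on the scaling and rotation vector fields, with no analysis of resonances. The weighted bound for its normal form is then obtained at each fixed time. The proof allows a larger class of data and reaches the endpoint decay rate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns small solutions $u:\R\times\R^3\to\C$ of the fractional Schr\"odinger equation
\begin{equation}\label{eq}
(\partial_t+iD^\alpha)u=u\bar u,\qquad u(0)=u_0 .
\end{equation}
Here $1<\alpha<2$ and $D^\alpha$ has symbol $|\xi|^\alpha$. A coefficient $\rho\neq0$ in front of the nonlinearity is removed by passing to $\bar\rho u$.

For $\alpha=2$, a quadratic term in three dimensions lies exactly at the Strauss exponent, and the known results depend on its form. For $u^2$ and $\bar u^2$, small global solutions were constructed by Hayashi--Naumkin \cite{HN} with vector fields, by Germain--Masmoudi--Shatah \cite{GMS} with space-time resonances, and recently by Bejenaru--Borges--Chan \cite{BBC} in the critical Sobolev space. The term $u\bar u$ is harder because two high frequencies can produce a very low one. Ginibre--Hayashi \cite{GH} proved almost global existence for it. Wang \cite{W} obtained global solutions when the nonlinearity carries a small derivative at low frequency, and Su \cite{Su} extended this to systems.

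Guo, Liu and Song \cite{GLS} showed that no such derivative is needed when $1<\alpha<2$. Our aim is to prove their result by a much shorter argument. In outline it reads as follows; the full statement is Theorem \ref{main}.

\begin{theorem}
For $1<\alpha<2$, small localized data in $H^2$ give rise to a unique global solution of \eqref{eq}. It scatters, and $\|u(t)\|_\infty\les(1+|t|)^{-\gamma}$ for some $\gamma>1$.
\end{theorem}

Let us compare the two methods. We call $g(t)=e^{itD^\alpha}u(t)$ the profile of $u$. In \cite{GLS} a normal form $w=u+iB(u,\bar u)$ removes the low-high interactions, and the pair $(w,u)$ is built by iteration. Two frequency derivatives of the profile of $w$ are estimated from Duhamel's formula. They fall on the oscillating factor and create powers of $t$. These powers are removed by integrating by parts in time or in frequency, for one quadratic and four cubic terms, each in several frequency regions. This occupies most of \cite{GLS}. We replace it by three observations.

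\begin{itemize}
\item Up to lower order terms, the weights in \cite{GLS} are the rotations and $x\cdot\nabla$, applied to the profile. We use the rotations and $S=\alpha t\partial_t+x\cdot\nabla$. These commute with the linear flow and obey the Leibniz rule, so no power of $t$ is created. The price is that $S$ differs from $x\cdot\nabla$ by a multiple of $t\partial_t$. The equation controls $t\partial_tg$ but not $(t\partial_t)^2g$. Thus we recover only one weight on $g$, which gives the non-integrable decay $t^{-1}$.

\item The second weight is recovered on the scattering state. Suppose that the nonlinearity and its vector field derivatives are $O(t^{-s})$ with $s>1$, and write $g(t)=u_++r(t)$. Since $u_+$ does not depend on time, $S$ acts on it as $x\cdot\nabla$. So $u_+$ has two weights, and its free evolution decays like $t^{-s}$. The remainder has one weight but has size $t^{1-s}$, so it contributes $t^{1-s}\cdot t^{-1}=t^{-s}$. This closes a contraction for $u$ alone.

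\item Once $u$ is known, the bound for $w$ amounts to estimating $(t\partial_t)^2$ of its profile. We compute this from the equation at a fixed time. The one term that we cannot bound is cancelled by the normal form, and a single integration by parts is needed.
\end{itemize}

Several ingredients come from earlier work. The vector field method is due to Klainerman \cite{K} and normal forms to Shatah \cite{Sh}. Recovering a weight on the profile from the scaling field and the equation is a known device; see Hayashi--Naumkin \cite{HNk} and, for fractional dispersion, \cite{GMSc,IP}. The spaces $F$ and $G$ and the operator $B$ are those of \cite{GLS}, whose norms were inspired by \cite{W}. The Lorentz space argument in Lemma \ref{disp} appears in \cite{GLS} for $L^6$. The integration by parts in Lemma \ref{null} is the use of space non-resonance found in \cite{GMS,GNT,W,GLS}. To our knowledge, the splitting in the second item and the fixed-time treatment of $w$ are new for this problem. No result of \cite{GLS} is used in the proofs.

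\section{Normal form transform and resolution spaces}\label{s2}

Implicit constants depend only on $\alpha$, on the parameter $\lambda$ below, and on fixed cutoffs and symbols. We write $\jb{x}=(1+|x|^2)^{1/2}$, $k_+=\max\{k,0\}$, and $\hat f=\F f$ for the unitary Fourier transform. Put
\[
E(t)=e^{-itD^\alpha},\qquad L=\partial_t+iD^\alpha,\qquad \Theta=tL=E(t)\,t\partial_t\,E(-t).
\]
Fix an even $\varphi\in C_0^\infty(\R)$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-\frac54,\frac54]$. Set $\psi_{\le k}(\xi)=\varphi(2^{-k}|\xi|)$, $\psi_k=\psi_{\le k}-\psi_{\le k-1}$ and $\tilde\psi_k=\psi_{k-1}+\psi_k+\psi_{k+1}$. The multipliers with symbols $\psi_k$ and $\tilde\psi_k$ are $P_k$ and $\tilde P_k$.

Bilinear multipliers are normalized so that $T_1(f,g)=fg$:
\[
\F T_m(f,g)(\xi)=(2\pi)^{-3/2}\int m(\xi,\eta)\hat f(\xi-\eta)\hat g(\eta)\,d\eta .
\]
The resonance function and the low-high cutoff are
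\[
\phi(\xi,\eta)=|\xi|^\alpha-|\xi-\eta|^\alpha+|\eta|^\alpha,\qquad
a(\xi,\eta)=\sum_{k\in\Z}\psi_{\le k-10}(\xi-\eta)\psi_k(\eta).
\]
Note that $a=1$ for $|\xi-\eta|\le2^{-11}|\eta|$ and $a=0$ for $|\xi-\eta|\ge2^{-8}|\eta|$. On the support of $a$ we have $\phi\sim|\xi|^\alpha\sim|\eta|^\alpha$. Define
\[
\chi=1-a,\qquad B=T_{a/\phi}.
\]
If $u=E(t)f$ and $v=E(t)g$, then
\begin{equation}\label{osc}
e^{it|\xi|^\alpha}\F T_m(u,\bar v)(\xi)=(2\pi)^{-3/2}\int e^{it\phi}\,m(\xi,\eta)\hat f(\xi-\eta)\hat{\bar g}(\eta)\,d\eta .
\end{equation}
Letting $f$ and $g$ depend on $t$ and differentiating, we get
\begin{equation}\label{theta}
\Theta T_m(u,\bar v)=it\,T_{m\phi}(u,\bar v)+T_m(\Theta u,\bar v)+T_m(u,\overline{\Theta v}).
\end{equation}
We use this only when $u,v,\Theta u,\Theta v$ are locally bounded in $t>0$ with values in $L^2$, and either $m=1$ and $v\in C_tH^2$, or $|m|\les1+|\xi|^{-\alpha}$ and $m$ is supported where $|\xi-\eta|\le2^{-8}|\eta|$. In both cases differentiation under the integral is legitimate.

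By \eqref{theta}, if $u$ solves \eqref{eq} and $w=u+iB(u,\bar u)$, then
\begin{equation}\label{sys}
\begin{split}
Lw&=T_\chi(u,\bar u)+iB(|u|^2,\bar u)+iB(u,|u|^2),\\
u&=w-iB(u,\bar u).
\end{split}
\end{equation}
This is the system of \cite{GLS}. There $T_\chi(u,\bar u)$ is denoted by $(u\bar u)_{HH+HL}$ and is expanded by means of the second equation.

Let $c_k=2^{\lambda k-2k_+}$. The spaces $F$ and $G$ consist of the $f\in L^2$ for which the respective norms
\[
\|f\|_F=\sup_{k\in\Z}c_k^{-1}\sum_{n=0}^2 2^{nk}\|\psi_k\nabla^n\hat f\|_2,\qquad
\|f\|_G=\sup_{k\in\Z}c_k^{-1}\sum_{n=0}^1 2^{nk}\|\psi_k\nabla^n\hat f\|_2
\]
are finite. We can now state the theorem in full.

\begin{theorem}\label{main}
Let $1<\alpha<2$ and $\max\{0,\alpha-\frac32\}<\lambda<\frac12$, and put
\[
\gamma=\min\Big\{\frac{\lambda+\frac32}{\alpha},\frac32\Big\}>1 .
\]
There are $\eps_0,C_0>0$, depending only on $\alpha$ and $\lambda$, with the following property. If $\eps:=\|u_0\|_{H^2}+\|u_0\|_F\le\eps_0$, then \eqref{sys} has a solution $(w,u)\in C(\R;H^2)^2$ with $u(0)=u_0$ such that, for all $t\in\R$,
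\begin{equation}\label{bound}
\begin{split}
&\|w(t)\|_{H^2}+\|e^{itD^\alpha}w(t)\|_F+\jb t^\gamma\|w(t)\|_\infty\\
&\quad+\|u(t)\|_{H^2}+\|e^{itD^\alpha}u(t)\|_G+\jb t^\gamma\|u(t)\|_\infty\le C_0\eps .
\end{split}
\end{equation}
On each half-line $\pm t\ge0$, it is the only solution with $u(0)=u_0$ for which the left side of \eqref{bound} is at most $C_0\eps_0$. The function $u$ is the only solution of \eqref{eq} in $C(\R;H^2)$. Finally, there are $u_\pm\in H^2\cap F$ such that $e^{itD^\alpha}u(t)$ and $e^{itD^\alpha}w(t)$ both converge to $u_\pm$ in $H^2$ as $t\to\pm\infty$.
\end{theorem}

\begin{remark}
The main theorem of \cite{GLS} assumes $\frac{\alpha-1}2<\lambda<\frac12$ and gives the decay rates $1+\delta<\gamma$. Since $\frac{\alpha-1}{2}>\max\{0,\alpha-\frac32\}$, it is contained in Theorem \ref{main}. The rate $\gamma$ itself is noted in \cite{GLS} for $\lambda\ne\frac32(\alpha-1)$; here there is no exception. The range of $\lambda$ becomes empty at $\alpha=2$, and we make no claim about that case.
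\end{remark}

We next define the space in which \eqref{eq} will be solved. Until the end of Section \ref{s6} we consider $t\ge0$. The assumptions on $\lambda$ allow us to fix $s$ with
\begin{equation}\label{s}
1<s\le\tfrac32-\lambda,\qquad \alpha s<\lambda+\tfrac32 .
\end{equation}
In particular $s<\frac32$. For $0\le\sigma\le s$ we have $0<\lambda+\frac32-\alpha\sigma<2$, and therefore
\begin{equation}\label{sum}
\sum_{k\in\Z}2^{(\frac32-\alpha\sigma)k}c_k<\infty .
\end{equation}
For $f\in L^2$ and $0\le\sigma\le2$ let
\[
\|f\|_{X_\sigma}=\sup_{k\in\Z}c_k^{-1}\|\jb{2^kx}^\sigma P_kf\|_2,\qquad X=X_0 .
\]
These norms increase with $\sigma$. By Plancherel's theorem, $X_1=G$ and $X_2=F$ with equivalent norms. The group $E(t)$ is isometric on $X$, and $X\subset H^1\cap L^\infty$.

The letter $Z$ stands for any of the vector fields
\[
S=\alpha t\partial_t+x\cdot\nabla,\qquad \Omega_{ij}=x_i\partial_j-x_j\partial_i ,
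\]
and $Z^I$ for a product of $|I|$ of them, acting on distributions on $(0,\infty)\times\R^3$. Put
\[
[v]_n(t)=\sum_{|I|\le n}\|(Z^Iv)(t)\|_X,\qquad
\|N\|_{\cN}=\operatorname*{ess\,sup}_{t>0}\,\jb t^s\big(\|N(t)\|_{H^2}+[N]_2(t)\big).
\]
Our resolution space $U$ consists of the $u\in C([0,\infty);H^2)$ with
\[
\|u\|_U=\|u(0)\|_{H^2}+\|u(0)\|_F+\|Lu\|_{\cN}<\infty .
\]
By Duhamel's formula, $u\mapsto(u(0),Lu)$ identifies $U$ with the Banach space $(H^2\cap F)\times\cN$.

Estimates involving vector fields are understood for almost every $t$. The $X_\sigma$ norms are lower semicontinuous on $L^2$. Hence, for a function in $C_tL^2$, a bound in $X_\sigma$ for almost every $t$ extends to every $t$.

\section{Linear and bilinear estimates}

The Hessian of $|\xi|^\alpha$ is nondegenerate for $\xi\ne0$. Stationary phase \cite[Chapter VIII]{St} and scaling therefore give the standard estimate
\begin{equation}\label{sp}
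\|E(t)\tilde P_kf\|_\infty\les t^{-\frac32}2^{3(1-\frac\alpha2)k}\|f\|_1 .
\end{equation}

\begin{lemma}\label{disp}
Let $0\le\sigma\le s$ and $\frac1p=\frac12-\frac\sigma3$. Then
\[
\|P_kE(t)f\|_p\les t^{-\sigma}2^{(1-\alpha)\sigma k}c_k\|f\|_{X_\sigma},\qquad
\|E(t)f\|_\infty\les\jb t^{-\sigma}\|f\|_{X_\sigma}.
\]
\end{lemma}

\begin{proof}
The first estimate is trivial for $\sigma=0$, so let $\sigma>0$. Real interpolation \cite[Theorem 5.3.1]{BL} between \eqref{sp} and the $L^2$ bound shows that $E(t)\tilde P_k$ maps $L^{p',2}$ to $L^{p,2}\subset L^p$ with norm $\les t^{-\sigma}2^{(2-\alpha)\sigma k}$. Since $|x|^{-\sigma}\in L^{3/\sigma,\infty}$, H\"older's inequality in Lorentz spaces \cite{ON} gives
\[
\|P_kf\|_{L^{p',2}}\les\||x|^\sigma P_kf\|_2\le2^{-\sigma k}c_k\|f\|_{X_\sigma}.
\]
This proves the first estimate. The second follows from Bernstein's inequality, which costs $2^{(\frac32-\sigma)k}$, and \eqref{sum}. For $t\le1$ we use the case $\sigma=0$.
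\end{proof}

The next lemma serves only to reach the exponent $\gamma$ in \eqref{bound}.

\begin{lemma}\label{sharp}
We have $\|E(t)f\|_\infty\les\jb t^{-\gamma}\|f\|_F$.
\end{lemma}

\begin{proof}
We may assume $t\ge1$ and $\|f\|_F=1$. Put $\tau_k=2^{\alpha k}t$. By Cauchy--Schwarz, $\|P_kf\|_1\les2^{-3k/2}c_k$. Bernstein's inequality and \eqref{sp} give
\begin{equation}\label{one}
\|P_kE(t)f\|_\infty\les2^{\frac32k}c_k\min\{1,\tau_k^{-3/2}\}\le t^{-\gamma}2^{(\frac32-\alpha\gamma)k}c_k\le t^{-\gamma},
\end{equation}
because $\gamma\le\frac32$ and $0\le\lambda+\frac32-\alpha\gamma\le2$.

Fix $x$. As $\alpha>1$, only $O(1)$ values of $k$ satisfy $|x|\sim t2^{(\alpha-1)k}$, and for these we use \eqref{one}. For the other $k$, the phase $\Psi=x\cdot\xi-t|\xi|^\alpha$ satisfies $|\nabla\Psi|\gtrsim2^{-k}\tau_k$ on the support of $\psi_k$, and $|\nabla^n\Psi|\les2^{-nk}\tau_k$ for $n\ge2$. Two integrations by parts yield
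\[
|P_kE(t)f(x)|\les\tau_k^{-2}\sum_{n\le2}2^{nk}\|\nabla^n(\psi_k\hat f)\|_1\les2^{\frac32k}c_k\tau_k^{-2}.
\]
Since $0<\lambda+\frac32<2\alpha$, these $k$ contribute at most a constant times
\[
\sum_k2^{(\lambda+\frac32)k}\min\{1,\tau_k^{-2}\}\les t^{-(\lambda+\frac32)/\alpha}\le t^{-\gamma}.\qedhere
\]
\end{proof}

\begin{definition}
Let $\mu$ be a positive function. A smooth function $b(\zeta,\eta)$ is a \emph{symbol of size $\mu$} on a subset of $(\R^3\setminus\{0\})^2$ if, on that set and for all multi-indices $\beta,\beta'$,
\[
|\partial_\zeta^\beta\partial_\eta^{\beta'}b|\le C_{\beta,\beta'}\,\mu\,|\zeta|^{-|\beta|}|\eta|^{-|\beta'|}.
\]
If no set is named, all of $(\R^3\setminus\{0\})^2$ is meant. The class $\cM$ consists of the sums $b_1(\xi,\eta)+b_2(\xi-\eta,\eta)$ with $b_1,b_2$ of size $1$. The class $\cB$ consists of the functions $b(\xi-\eta,\eta)$ with $b$ of size $|\eta|^{-\alpha}$ and $b(\zeta,\eta)=0$ for $|\zeta|>2^{-8}|\eta|$.
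\end{definition}

Sizes multiply under products, and the reciprocal of a symbol $b$ of size $\mu$ has size $\mu^{-1}$ if $|b|\gtrsim\mu$. In the variables $(\xi-\eta,\eta)$, the function $a$ has size $1$. In the same variables, $|\xi|^\alpha$, $|\xi-\eta|^\alpha$, $|\eta|^\alpha$ and $\phi$ have size $|\eta|^\alpha$ where $|\xi-\eta|\le|\eta|/2$, and there $\phi\ge|\xi|^\alpha\gtrsim|\eta|^\alpha$. Hence
\begin{equation}\label{classes}
\begin{gathered}
1,\ a,\ a\phi|\xi|^{-\alpha}\in\cM,\qquad a/\phi\in\cB,\\
m\phi,\ m|\xi-\eta|^\alpha,\ m|\eta|^\alpha\in\cM\quad\text{for all }m\in\cB .
\end{gathered}
\end{equation}
If $b$ has size $1$, rescaling each variable shows that $b(\zeta,\eta)\tilde\psi_j(\zeta)\tilde\psi_l(\eta)$ is the Fourier transform of a function bounded in $L^1(\R^6)$, uniformly in $j,l$. Consequently, for $m\in\cM$,
\begin{equation}\label{avg}
P_kT_m(P_jf,P_lg)=\iint K_{jkl}(y,z)\,P_k\big[P_jf(\cdot-y)\,P_lg(\cdot-z)\big]\,dy\,dz,
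\end{equation}
with $\|K_{jkl}\|_1\les1$. For $m\in\cB$ the same holds with $\|K_{jkl}\|_1\les2^{-\alpha l}$.

\begin{lemma}\label{bil}
Let $m\in\cM$, $\sigma_1,\sigma_2\ge0$ and $\sigma=\sigma_1+\sigma_2\le s$. Then
\[
\big\|T_m\big(E(t)f,\overline{E(t)g}\big)\big\|_X\les\jb t^{-\sigma}\|f\|_{X_{\sigma_1}}\|g\|_{X_{\sigma_2}}.
\]
\end{lemma}

\begin{proof}
It suffices to prove the bound with $t^{-\sigma}$, since the case $\sigma=0$ then covers $t\le1$. Normalize the two norms on the right to be $1$, and put $u=E(t)f$, $v=\overline{E(t)g}$ and $\frac1{p_i}=\frac12-\frac{\sigma_i}3$. Then $\frac1{p_1}+\frac1{p_2}-\frac12=\frac13(\frac32-\sigma)$. Use \eqref{avg}, H\"older's inequality, and Bernstein's inequality at the lowest of the three frequencies. With $n=\min\{j,l\}$ and $n'=\max\{j,l\}$, Lemma \ref{disp} and $\alpha>1$ give
\begin{align*}
\|P_kT_m(P_ju,P_lv)\|_2
&\les2^{(\frac32-\sigma)\min\{k,n\}}\|P_ju\|_{p_1}\|P_lv\|_{p_2}\\
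&\les t^{-\sigma}\,2^{(\frac32-\alpha\sigma)n}c_n\cdot2^{-(\frac32-\sigma)(n-k)_+}c_{n'}.
\end{align*}
The left side vanishes unless $|n'-k|\le2$ or $k\le n\le n'\le n+3$. In the first case $c_{n'}\sim c_k$. In the second, $c_{n'}\les2^{\lambda(n-k)}c_k$, and $\lambda\le\frac32-\sigma$ by \eqref{s}. So in both cases
\[
2^{-(\frac32-\sigma)(n-k)_+}c_{n'}\les c_k .
\]
For given $k$ and $n$ only $O(1)$ pairs $(j,l)$ occur, and we sum in $n$ by \eqref{sum}.
\end{proof}

\begin{lemma}\label{B}
Let $\|f\|_*=\sum_j2^{-\alpha j}\|P_jf\|_\infty$. If $m\in\cB$, $f,g\in L^2$, and $Y$ is one of $X$, $H^2$, $L^\infty$, then
\[
\|T_m(f,g)\|_Y\les\|f\|_*\|g\|_Y\les\|f\|_X\|g\|_Y .
\]
\end{lemma}

\begin{proof}
In \eqref{avg} only $j\le k$ and $|l-k|\le2$ occur. Hence, for $p=2,\infty$,
\[
\|P_kT_m(f,g)\|_p\les\beta_k\sum_{|l-k|\le2}\|P_lg\|_p,\qquad
\beta_k=2^{-\alpha k}\sum_{j\le k}\|P_jf\|_\infty .
\]
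As $\sum_k\beta_k\les\|f\|_*$, the first inequality follows. The second is Bernstein's inequality and \eqref{sum} with $\sigma=1$.
\end{proof}

We finish with two facts about the vector fields.

\begin{lemma}\label{comm}
Each $Z$ commutes with $E(t)$, with $t\partial_t$, and hence with $\Theta$. If $m\in\cB$, there is $m'\in\cB$ such that
\[
ZT_m(u,v)=T_m(Zu,v)+T_m(u,Zv)+T_{m'}(u,v)
\]
whenever $u,v,Zu,Zv\in L^2_{\rm loc}((0,\infty);L^2)$. For $m=1$ the same holds with $m'=0$.
\end{lemma}

\begin{proof}
The field $Z$ generates the flow $v\mapsto v(e^{\alpha\theta}t,e^\theta x)$, or the flow $v\mapsto v(t,O_\theta x)$ for a group of rotations $O_\theta$. If $v$ and $Zv$ lie in $L^2_{\rm loc}((0,\infty);L^2)$, the orbit of $v$ is a $C^1$ curve in this space, with derivative $Zv$ at $\theta=0$. The flows commute with $E(t)$ and $t\partial_t$. They carry $T_m(u,v)$ to $T_{m_\theta}$ of the transformed functions, where $m_\theta$ is $m(e^{-\theta}\xi,e^{-\theta}\eta)$ or $m(O_\theta\xi,O_\theta\eta)$. Now differentiate at $\theta=0$. The fields $\zeta\cdot\nabla_\zeta+\eta\cdot\nabla_\eta$ and $\Omega_{ij}^\zeta+\Omega_{ij}^\eta$ preserve sizes and do not enlarge supports, so $m'=\partial_\theta m_\theta|_{\theta=0}$ belongs to $\cB$.
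\end{proof}

\begin{lemma}\label{weights}
Let $n\in\{1,2\}$. If $f$ is independent of $t$, then $[f]_n\sim\|f\|_{X_n}$. For a function $h(t,x)$,
\begin{equation}\label{wt}
\|h(t)\|_{X_n}\les\sum_{j=0}^n\big[(t\partial_t)^jh\big]_{n-j}(t).
\end{equation}
\end{lemma}

\begin{proof}
On $\hat f$, the fields act as $-3-\xi\cdot\nabla_\xi$ and $\Omega_{ij}^\xi$. Their coefficients are $O(|\xi|)$, so cutting off a small ball shows that, on $L^2$ functions, they create no distribution supported at $\xi=0$. For $\xi\neq0$,
\[
|\xi|\partial_j=\frac{\xi_j}{|\xi|}\,\xi\cdot\nabla_\xi+\sum_i\frac{\xi_i}{|\xi|}\,\Omega^\xi_{ij}.
\]
Thus $\sum_{j\le n}|\xi|^j|\nabla^j\hat f|\sim\sum_{|I|\le n}|\F Z^If|$ pointwise, which proves the first claim. For \eqref{wt}, apply it at each fixed time and substitute $x\cdot\nabla=S-\alpha t\partial_t$.
\end{proof}

\section{Estimate for $u$}\label{s4}

The construction of the solution rests on the following product estimate.

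\begin{proposition}\label{prod}
For $u,v\in U$ we have $\|u\bar v\|_{\cN}\les\|u\|_U\|v\|_U$.
\end{proposition}

We first describe the elements of $U$. Part (ii) is the main point.

\begin{lemma}\label{lin}
Let $\|u\|_U\le1$ and $g=E(-t)u$. Then the following hold.
\begin{enumerate}
\item[(i)] $\|u(t)\|_{H^2}+[u]_2+[\Theta u]_2+\sum_{|I|\le1}\|Z^Ig(t)\|_G\les1$.
\item[(ii)] $g(t)=u_++r(t)$, where
\[
\|u_+\|_{H^2}+\|u_+\|_F\les1,\qquad\|r(t)\|_{H^2}+\|r(t)\|_G\les\jb t^{1-s}.
\]
\item[(iii)] $\|u(t)\|_\infty\les\jb t^{-s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=\partial_tg=E(-t)Lu$. By Lemma \ref{comm}, $\|h(t)\|_{H^2}+[h]_2(t)\le\jb t^{-s}$. Write
\[
g(t)=u(0)+t\int_0^1h(\theta t)\,d\theta,\qquad
r(t):=-\int_t^\infty h(\tau)\,d\tau=-t\int_1^\infty h(\theta t)\,d\theta .
\]
Then $u_+:=g-r$ is independent of $t$, and the $H^2$ bounds are immediate. The fields $Z$ commute with the substitution $t\mapsto\theta t$, and $S(th)=t(S+\alpha)h$. Hence
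\[
[g]_2\les\|u(0)\|_F+\int_0^t[h]_2\,d\tau\les1,\qquad
[r]_2\les\int_t^\infty[h]_2\,d\tau\les\jb t^{1-s}.
\]
In particular $[u]_2=[g]_2\les1$ and $[u_+]_2\les1$. Because $u_+$ does not depend on $t$, Lemma \ref{weights} gives $\|u_+\|_F\les1$.

Next, $t\partial_tg=t\partial_tr=th$ and $[\Theta u]_2=[th]_2\les\jb t^{1-s}$. Applying \eqref{wt} with $n=1$ to $Z^Ig$ and to $r$ completes (i) and (ii). Finally, Lemma \ref{disp} gives
\[
\|u(t)\|_\infty\les\jb t^{-s}\|u_+\|_F+\jb t^{-1}\|r(t)\|_G\les\jb t^{-s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prod}]
Let $\|u\|_U=\|v\|_U=1$. The usual product inequality and Lemma \ref{lin} give
\[
\|u\bar v\|_{H^2}\les\|u\|_\infty\|v\|_{H^2}+\|u\|_{H^2}\|v\|_\infty\les\jb t^{-s}.
\]
By the Leibniz rule, it remains to bound $Z^Iu\,\overline{Z^Jv}$ in $X$ for $|I|+|J|\le2$.

\textbf{Case 1:} $|I|,|J|\le1$. Both factors have profiles bounded in $G$, by Lemma \ref{lin}(i). Lemma \ref{bil} with $\sigma_1=\sigma_2=s/2\le1$ gives the bound $\jb t^{-s}$.

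\textbf{Case 2:} $|I|=0$ and $|J|=2$, or the reverse, which is the complex conjugate of such a term. Split $u=E(t)u_++E(t)r$. Use Lemma \ref{bil} with $(\sigma_1,\sigma_2)=(s,0)$ for the first part and $(1,0)$ for the second:
\[
\|u\,\overline{Z^Jv}\|_X\les\big(\jb t^{-s}\|u_+\|_F+\jb t^{-1}\|r(t)\|_G\big)\|Z^Jv\|_X\les\jb t^{-s}.\qedhere
\]
\end{proof}

\begin{remark}
Complex conjugation played no part in Lemma \ref{bil} or in this section. So Proposition \ref{prod} also holds for $uv$ and $\bar u\bar v$.
\end{remark}

\section{Estimate for $w$}\label{s5}

Here we bound the normal form of a given solution. Every estimate is made at a fixed time.

\begin{proposition}\label{wF}
Suppose that $Lu=|u|^2$ and $\|u\|_U\le1$, and let $w=u+iB(u,\bar u)$. Then
\[
\sup_{t\ge0}\|E(-t)w(t)\|_F\les\|u\|_U .
\]
\end{proposition}

The proof needs one lemma on the interactions that the normal form leaves in place.

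\begin{lemma}\label{null}
If $g\in G$ and $u=E(t)g$, then $t^2\|T_{\chi\phi}(u,\bar u)\|_X\les\|g\|_G^2$.
\end{lemma}

\begin{proof}
Let $\omega(\zeta)=|\zeta|^\alpha$ and $R=|\xi|+|\eta|$. Since $\nabla^2\omega(\zeta)\ge\alpha(\alpha-1)|\zeta|^{\alpha-2}$ as a quadratic form and $1<\alpha<2$,
\begin{equation}\label{q}
\begin{split}
q:=\xi\cdot\nabla_\eta\phi&=\xi\cdot\big(\nabla\omega(\eta)-\nabla\omega(\eta-\xi)\big)\\
&=\int_0^1\xi\cdot\nabla^2\omega(\eta-\theta\xi)\,\xi\,d\theta\gtrsim|\xi|^2R^{\alpha-2}.
\end{split}
\end{equation}
We use $(\xi,\eta)$ as the symbol variables. The function $\chi$ has size $1$, because it is locally constant except where $|\xi|\sim|\eta|\sim|\xi-\eta|$. On its support $|\xi-\eta|\sim R$. We claim that there
\[
q\text{ has size }|\xi|^2R^{\alpha-2},\qquad\phi\text{ has size }|\xi||\eta|R^{\alpha-2}.
\]
For $|\xi|<|\eta|/2$ this follows from the second line of \eqref{q} and
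\[
\phi=|\xi|^\alpha+\int_0^1\xi\cdot\nabla\omega(\eta-\theta\xi)\,d\theta .
\]
For $|\eta|<|\xi|/2$ it follows from the first line of \eqref{q} and the same formula for $\phi$ with $\xi$ and $\eta$ exchanged. In the remaining region $|\xi|$, $|\eta|$ and $|\xi-\eta|$ are comparable, and both sizes are $R^\alpha$. This proves the claim.

It follows that the vector field $V=\chi\phi\,q^{-1}\xi$ has size $|\eta|$. Therefore
\[
\operatorname{div}_\eta V,\quad V_j/|\eta|,\quad V_j/|\xi-\eta|\quad\text{belong to }\cM .
\]
By construction $V\cdot\nabla_\eta e^{it\phi}=it\chi\phi\,e^{it\phi}$.

The truncations $\sum_{|k|\le n}P_kg$ are bounded in $G$ and converge to $g$ in $H^1$. So we may assume that $\hat g$ has compact support in $\R^3\setminus\{0\}$. Define $g_j$ by $\hat g_j=|\xi|\partial_j\hat g$, so that $\|g_j\|_X\les\|g\|_G$. Integrating by parts in \eqref{osc} gives
\[
it\,T_{\chi\phi}(u,\bar u)=-T_{\operatorname{div}_\eta V}(u,\bar u)
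+\sum_{j=1}^3\Big(T_{V_j/|\xi-\eta|}\big(E(t)g_j,\bar u\big)+T_{V_j/|\eta|}\big(u,\overline{E(t)g_j}\big)\Big).
\]
In each term one profile lies in $G$ and the other in $X$. By Lemma \ref{bil}, the right side has $X$ norm $\les\jb t^{-1}\|g\|_G^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wF}]
Let $\kappa=\|u\|_U\le1$. We write $O(\kappa)$ for a function whose $X$ norm is $\les\kappa$ uniformly in $t$. By \eqref{wt} and Lemma \ref{comm},
\[
\|E(-t)w(t)\|_F\les[w]_2+[\Theta w]_1+\|\Theta^2w\|_X .
\]
By Lemma \ref{lin}(i), $Z^Iu$ and $Z^I\Theta u$ are $O(\kappa)$ for $|I|\le2$, and the profile of $u$ has $G$ norm $\les\kappa$. Lemmas \ref{bil} and \ref{B} therefore give two rules. If $v,v'=O(\kappa)$, then
\begin{align}
t\,T_m(u,\bar v),\ t\,T_m(v,\bar u)&=O(\kappa)\qquad(m\in\cM),\label{r1}\\
T_m(v,\overline{v'})&=O(\kappa)\qquad(m\in\cB).\label{r2}
\end{align}
The symbols that occur below are covered by \eqref{classes}.

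\textbf{Step 1:} $[w]_2$ and $[\Theta w]_1$. By Lemma \ref{comm}, $Z^IB(u,\bar u)$ is a finite sum of terms $T_m(v,\overline{v'})$ with $m\in\cB$, $v=Z^Ju$, $v'=Z^{J'}u$ and $|J|+|J'|\le|I|$. So $[w]_2\les\kappa$ by \eqref{r2}. If $|I|\le1$, then one of $v,v'$ is $u$ itself. By \eqref{theta}, \eqref{r1} and \eqref{r2}, we get $\Theta T_m(v,\overline{v'})=O(\kappa)$. Hence $[\Theta w]_1\les\kappa$.

\textbf{Step 2:} $\Theta^2u$. Put $u_1=\Theta u=tu\bar u$ and $u_2=\Theta^2u$. By \eqref{theta},
\[
u_2=it^2T_\phi(u,\bar u)+t\,(u\bar u+u_1\bar u+u\bar u_1).
\]
Write $\phi=a\phi+\chi\phi$. Lemma \ref{null} and \eqref{r1} give
\begin{equation}\label{u2}
u_2=it^2T_{a\phi}(u,\bar u)+O(\kappa)=tD^\alpha y+O(\kappa),
\end{equation}
where $y=it\,T_{a\phi|\xi|^{-\alpha}}(u,\bar u)$. Moreover $y=O(\kappa)$ by \eqref{r1}.

\textbf{Step 3:} $\Theta^2w$. Two applications of \eqref{theta} give
\begin{align*}
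\Theta^2B(u,\bar u)={}&-t^2T_{a\phi}(u,\bar u)+it\,\big(T_a(u,\bar u)+2T_a(u_1,\bar u)+2T_a(u,\bar u_1)\big)\\
&+2B(u_1,\bar u_1)+B(u_2,\bar u)+B(u,\bar u_2).
\end{align*}
We claim that every term except the first is $O(\kappa)$. By \eqref{r1}, \eqref{r2} and \eqref{u2}, it remains only to consider
\[
B(tD^\alpha y,\bar u)=t\,T_{|\xi-\eta|^\alpha a/\phi}(y,\bar u),\qquad
B(u,tD^\alpha\bar y)=t\,T_{|\eta|^\alpha a/\phi}(u,\bar y).
\]
Both are $O(\kappa)$ by \eqref{r1}. Together with \eqref{u2}, this shows that
\[
\Theta^2w=u_2+i\Theta^2B(u,\bar u)=it^2T_{a\phi}(u,\bar u)-it^2T_{a\phi}(u,\bar u)+O(\kappa)=O(\kappa).
\]
We have proved the estimate for almost every $t$. It holds for every $t$ because $w\in C([0,\infty);H^2)$, as we now check.

The terms of the series $\|u(t)\|_*$ are dominated by a constant times the summable sequence $2^{(\frac32-\alpha)j}c_j$. Each $P_ju$ is continuous in $t$ with values in $L^\infty$, and tends to $0$ there as $t\to\infty$ by Lemma \ref{lin}(iii). By dominated convergence, $u$ is continuous for $\|\cdot\|_*$ and $\|u(t)\|_*\to0$. Lemma \ref{B} then gives
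\begin{equation}\label{Bcont}
B(u,\bar u)\in C([0,\infty);H^2),\qquad\lim_{t\to\infty}\|B(u,\bar u)(t)\|_{H^2}=0 .
\end{equation}
This completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} For $u\in U$ let $\Phi(u)$ be the solution of $L\Phi(u)=|u|^2$ with data $u_0$. By Proposition \ref{prod},
\[
\|\Phi(u)\|_U\le\eps+C\|u\|_U^2,\qquad
\|\Phi(u)-\Phi(v)\|_U\le C(\|u\|_U+\|v\|_U)\|u-v\|_U .
\]
If $\eps_0$ is small, $\Phi$ is a contraction of the closed ball of radius $2\eps$ in $U$. Its fixed point $u$ solves \eqref{eq} for $t\ge0$. Put $w=u+iB(u,\bar u)$. Then $(w,u)$ solves \eqref{sys}, and $w\in C([0,\infty);H^2)$ by \eqref{Bcont}.

\emph{Bounds and scattering.} Lemma \ref{lin} bounds $u$ in $H^2$ and its profile in $G$. Lemma \ref{B} bounds $w$ in $H^2$, and Proposition \ref{wF} bounds its profile in $F$. Lemma \ref{sharp} now gives $\|w(t)\|_\infty\les\eps\jb t^{-\gamma}$. By Lemma \ref{B},
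\[
\|u(t)\|_\infty\le\|w(t)\|_\infty+C\eps\|u(t)\|_\infty ,
\]
and we absorb the last term. This proves \eqref{bound} for $t\geq0$, with a constant $C_0$ that does not change when $\eps_0$ is decreased. By Lemma \ref{lin}(ii) and \eqref{Bcont}, both profiles converge in $H^2$ to $u_+\in H^2\cap F$.

\emph{Uniqueness.} Since $H^2$ is an algebra, Gronwall's inequality gives uniqueness for \eqref{eq} in $C_tH^2$. Next let $(\tilde w,\tilde u)$ solve \eqref{sys} for $t\ge0$, with $\tilde u(0)=u_0$ and with the left side of \eqref{bound} at most $C_0\eps_0$. Then $\tilde w(0)=w(0)$ and $\|\tilde u(t)\|_X\les C_0\eps_0$. For small $\eps_0$, the second equation of \eqref{sys} and Lemma \ref{B} give $\|u-\tilde u\|_X\le2\|w-\tilde w\|_X$. By Lemma \ref{bil} with $\sigma=0$ and Lemma \ref{B}, the right side of the first equation is a Lipschitz function of $u$ on bounded subsets of $X$. Hence
\[
\|(w-\tilde w)(t)\|_X\les\int_0^t\|(w-\tilde w)(\tau)\|_X\,d\tau .
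\]
By Gronwall's inequality $\tilde w=w$, and so $\tilde u=u$.

\emph{Negative times.} The symbols $a$ and $\phi$ are real and even in $(\xi,\eta)$. So the map $(w,u)(t)\mapsto(-\bar w,-\bar u)(-t)$ preserves \eqref{eq}, \eqref{sys} and all the norms in \eqref{bound}. Applying the above to the data $-\bar u_0$ gives all the assertions for $t\le0$.
\end{proof}

\section{Final data problem}

The same contraction also yields the wave operator constructed in \cite{GLS}.

\begin{theorem}
Let $\alpha$ and $\lambda$ be as in Theorem \ref{main}, and let $u_+$ be sufficiently small in $H^2\cap F$. Then $Lu=|u|^2$ has exactly one solution $u\in C(\R;H^2)\cap L^1((0,\infty);L^\infty)$ such that $e^{itD^\alpha}u(t)\to u_+$ in $H^2$ as $t\to+\infty$. It satisfies \eqref{bound} with $w=u+iB(u,\bar u)$ and $\eps\les\|u_+\|_{H^2}+\|u_+\|_F$.
\end{theorem}

\begin{proof}
Lemma \ref{lin}(ii), applied with zero initial data, shows that $N\mapsto\int_0^\infty E(-\tau)N(\tau)\,d\tau$ is bounded from $\cN$ to $H^2\cap F$. By Proposition \ref{prod}, the map
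\[
u\longmapsto E(t)\Big(u_+-\int_t^\infty E(-\tau)|u(\tau)|^2\,d\tau\Big)
\]
is therefore a contraction of the ball of radius $2(\|u_+\|_{H^2}+\|u_+\|_F)$ in $U$. Its fixed point has small data in $H^2\cap F$ at $t=0$, and Theorem \ref{main} applies.

If $\tilde u$ is another such solution, then $u-\tilde u$ is bounded in $L^2$ for $t\ge0$, and
\[
\|(u-\tilde u)(t)\|_2\le\int_t^\infty(\|u\|_\infty+\|\tilde u\|_\infty)\|u-\tilde u\|_2\,d\tau .
\]
Thus $u=\tilde u$ for large $t$. Uniqueness for the Cauchy problem in $C_tH^2$ gives $u=\tilde u$ for all $t$.
\end{proof}

\end{document}
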